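\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{A short proof of non-additivity\\ for perverse signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a closed oriented manifold is cut in two along a hypersurface, its
signature is the sum of the signatures of the pieces. For manifolds with
boundary, Wall corrected this formula by a Maslov triple index. Friedman and
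Hunsicker obtained such a formula for the perverse signatures of arbitrary
oriented PL stratified pseudomanifolds. This paper gives a short proof of
their theorem, in full generality. We allow bilinear forms to be singular,
and we exhibit one space of chains that maps onto both the additivity defect
and the form defining the Maslov index. The geometric content is a single
intersection count in a collar.
\end{abstract}

\tableofcontents

\section{Introduction}

Novikov additivity \cite{AS} computes the signature of a closed oriented
manifold from the two halves into which a hypersurface divides it. Wall
\cite{Wa} found the correction that is needed when the hypersurface itself
has a boundary. Intersection homology \cite{GM} made it possible to ask the
same questions about singular spaces. Siegel \cite{Si} proved additivity for
Witt spaces, and Hunsicker \cite{Hu} introduced perverse signatures, which
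require no Witt condition. Friedman and Hunsicker \cite{FH} then determined
the failure of additivity for all perverse signatures.

To state their result, fix perversities $\bar p\leq\bar q$ with
$\bar p+\bar q=\bar t$, and use rational coefficients\footnote{Real
coefficients work equally well. Perversities are arbitrary integer-valued
functions on the singular strata, and strata of codimension one are
permitted. See Section \ref{S: review}.}. For a compact oriented
$4n$-dimensional PL $\bd$-stratified pseudomanifold $M$, the perverse
signature $\sigma_{\bar p\onto\bar q}(M)$ is the signature of the
intersection form on the image of
$I^{\bar p}H_{2n}(M)\to I^{\bar q}H_{2n}(M,\bd M)$. If $\bd M$ is empty, $M$
is called \emph{s-closed} and the notation is $\sigma_{\bar p\to\bar q}(M)$.

\begin{theorem}[Friedman--Hunsicker]\label{T: main}
Suppose an s-closed oriented $4n$-dimensional PL stratified pseudomanifold
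$X$ is divided as $Y_1\cup_Z Y_2$ by a bicollared subpseudomanifold $Z$ of
codimension one, with $\bd Y_1=Z=-\bd Y_2$. Then
$$\sigma_{\bar p\to\bar q}(X)=\sigma_{\bar p\onto\bar q}(Y_1)
+\sigma_{\bar p\onto\bar q}(Y_2)+\sigma(V;A,B,C).$$
\end{theorem}

In the last term, $V=I^{\bar q/\bar p}H_{2n}(Z)$ is the homology of
$I^{\bar q}C_*(Z)/I^{\bar p}C_*(Z)$ in degree $2n$. It carries a
skew-symmetric form $\Phi$, defined in Section \ref{S: pairing}, and
$\sigma(V;A,B,C)$ is Wall's Maslov index of the subspaces
\begin{align*}
A&=\ker\big(V\to I^{\bar q/\bar p}H_{2n}(Y_1)\big),\\
B&=\ker\big(d:V\to I^{\bar p}H_{2n-1}(Z)\big),\\
C&=\ker\big(V\to I^{\bar q/\bar p}H_{2n}(Y_2)\big).
\end{align*}
The first and third maps come from inclusions, and $d[a]=[\bd a]$. As in
\cite{FH}, the long exact sequence containing $d$ gives a criterion for $V$
to vanish, and hence for additivity:

\begin{corollary}
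If the map $I^{\bar p}H_i(Z)\to I^{\bar q}H_i(Z)$ is onto for $i=2n$ and
one-to-one for $i=2n-1$, then $\sigma_{\bar p\to\bar q}(X)=
\sigma_{\bar p\onto\bar q}(Y_1)+\sigma_{\bar p\onto\bar q}(Y_2)$.
\end{corollary}

\paragraph{Motivation.}
The proof in \cite{FH}, the only one known to us, adapts Wall's. It cuts the
intersection form of $X$ down in stages to a nonsingular subquotient, and
then constructs an isomorphism from that subquotient to Wall's space. Most of
the work goes into the choices and kernels that this involves. But a
signature does not see the radical of a form. We therefore keep the radicals
and replace the isomorphism by two surjections from a common space, after
which no kernel has to be computed.

From intersection homology we assume only homotopy invariance, general
position and Poincar\'e--Lefschetz duality. No result of \cite{FH} is used. In
particular, we prove that $\Phi$ is well defined and vanishes on each of $A$,
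$B$ and $C$.

\paragraph{Outline.}
Section \ref{S: algebra} contains the linear algebra. Section \ref{S: IH}
recalls intersection homology and carries out the collar computation. In
Section \ref{S: proof} we prove Theorem \ref{T: main} and deduce the version
for spaces with boundary. Section \ref{S: relation} records what we have
taken from earlier work, and an appendix fixes the signs.

\section{Background on signatures and the Maslov index}\label{S: algebra}

\subsection{Signatures of singular forms}

The signature $\sigma(E)$ of a symmetric bilinear form on a rational vector
space $E$ is that of the quotient of $E$ by its radical. This quotient will
always be finite-dimensional. A linear surjection that preserves forms
induces an isometry of these quotients, so
\begin{equation}\label{E: onto}
\text{\emph{a form-preserving surjection preserves the signature.}}
\end{equation}

\begin{lemma}\label{L: perp}
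Let $E$ be a finite-dimensional space with a symmetric form, and let $U$ be
any subspace. Then $\sigma(E)=\sigma(U)+\sigma(U^\perp)$.
\end{lemma}

\begin{proof}
By \eqref{E: onto} we may divide out the radical of $E$. So assume $E$ is
nonsingular, and induct on $\dim E$. Suppose one of $U$, $U^\perp$ contains a
vector $e$ with $e\cdot e\neq0$. Then the other lies in $e^\perp$, and the
annihilator of $U\cap e^\perp$ in $e^\perp$ is $U^\perp\cap e^\perp$. Passing
from $E$ to $e^\perp$ subtracts the sign of $e\cdot e$ from both sides of the
formula, and induction applies.

If there is no such $e$, the form vanishes on both $U$ and $U^\perp$, one of
which has dimension at least $\frac12\dim E$. No definite subspace can then
have dimension above $\frac12\dim E$, so all three signatures are zero.
\end{proof}

\subsection{Wall's Maslov index}

Let $\Phi$ be a skew-symmetric form on a finite-dimensional space $V$ that
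vanishes on each of three subspaces $A,B,C$. Put
\begin{gather*}
D=\{(\alpha,\beta,\gamma)\in A\oplus B\oplus C:\alpha+\beta+\gamma=0\},\\
\Psi\big((\alpha,\beta,\gamma),(\alpha',\beta',\gamma')\big)
=\Phi(\alpha,\beta')=-\Phi(\alpha,\gamma').
\end{gather*}
The form $\Psi$ is symmetric, because
$\Phi(\alpha,\beta')-\Phi(\alpha',\beta)=\Phi(\alpha+\beta,\alpha'+\beta')
=\Phi(\gamma,\gamma')=0$. Its two expressions show that it descends along the
surjection $(\alpha,\beta,\gamma)\mapsto\alpha$ from $D$ to
$$W=\frac{A\cap(B+C)}{A\cap B+A\cap C}.$$
Wall \cite{Wa} defines $\sigma(V;A,B,C)$ as the signature of $\Psi$ on $W$.
By \eqref{E: onto},
\begin{equation}\label{E: maslov}
\sigma(V;A,B,C)=\sigma(D).
\end{equation}

\section{Preliminaries on intersection homology}\label{S: IH}

\subsection{Review of intersection homology}\label{S: review}

Our conventions are those of \cite[Section 3.1]{FH}. Let $M$ be a compact
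oriented PL $\bd$-stratified pseudomanifold of dimension $m$. Its boundary is
collared, and inherits strata and perversities with unchanged codimensions.
Chains are rational PL chains. Simplices contained in the singular set are
discarded, both from chains and from their boundaries. An $i$-chain $\xi$
belongs to $I^{\bar p}C_i(M)$ if, for every singular stratum $S$,
$$\dim(|\xi|\cap S)\leq i-\codim S+\bar p(S),$$
and $\bd\xi$ satisfies the same condition with $i-1$ in place of $i$. The top
perversity is $\bar t(S)=\codim S-2$. We abbreviate
$$P_*(M)=I^{\bar p}C_*(M)\ \subset\ Q_*(M)=I^{\bar q}C_*(M).$$

Two chains are in \emph{general position} if, within every stratum, the
supports of the one and of its boundary are in general position with those of
the other and of its boundary. Suppose $\xi\in P_i(M)$ and $\eta\in Q_j(M)$
are in general position, that $i+j=m$, and that they do not meet in $\bd M$.
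Since $\bar p+\bar q=\bar t$, they meet only in finitely many regular points,
none lying on $|\bd\xi|$ or $|\bd\eta|$. The intersection number
$\xi\cdot\eta$ is the sum of the local indices at these points, and
$\xi\cdot\eta=(-1)^{ij}\eta\cdot\xi$.

We use three standard facts.

\begin{enumerate}
\item[(F1)] \emph{Homotopy} \cite{Fbook}. The prism construction on a
stratum-preserving PL homotopy gives chain homotopies on $P_*$ and $Q_*$.

\item[(F2)] \emph{General position} \cite{Mc,GM,Fchain}. A
stratum-preserving PL isotopy will move a chain into general position with
finitely many given chains. It can be taken stationary on a closed
subpolyhedron in which the chain is already disjoint from them.

\item[(F3)] \emph{Duality} \cite{GM,Fgen}; see also \cite{FM}. Intersection
numbers of representatives in general position, the absolute cycle lying in
the interior, define nonsingular pairings of finite-dimensional spaces
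\begin{align*}
I^{\bar p}H_i(M)\times I^{\bar q}H_{m-i}(M,\bd M)&\to\Q,\\
I^{\bar q}H_i(M)\times I^{\bar p}H_{m-i}(M,\bd M)&\to\Q.
\end{align*}
\end{enumerate}

We write $\la\ ,\ \ra_M$ for both pairings, and apply it to cycles as well as
to classes. On two $\bar p$-allowable cycles they are given by the same count.

\subsection{Perverse signatures}

For $m=4n$, give $H(M)=I^{\bar p}H_{2n}(M)$ the symmetric form
$\la\ ,\ \ra_M$. The kernel of $H(M)\to I^{\bar q}H_{2n}(M,\bd M)$ lies in the
radical, so the form descends to the image. The perverse signature is by
definition the signature of the form so obtained. Hence, by \eqref{E: onto},
\begin{equation}\label{E: perverse}
\sigma_{\bar p\onto\bar q}(M)=\sigma(H(M)).
\end{equation}
Thus we need never pass to the image.

\subsection{The relative-perversity pairing}\label{S: pairing}

Let $Z$ be s-closed and oriented, of dimension $4n-1$. Classes in
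$V=I^{\bar q/\bar p}H_{2n}(Z)$ are represented by chains $a\in Q_{2n}(Z)$ with
$\bd a\in P_{2n-1}(Z)$. By the long exact sequence, $V$ is finite-dimensional
and $B=\ker d$ consists of the classes represented by cycles. For two
representatives in general position, the pairing of \cite{FH} is
\begin{equation}\label{E: Phi}
\Phi(a,a')=a\cdot\bd a'-\bd a\cdot a'=a\cdot\bd a'-a'\cdot\bd a.
\end{equation}
Until Corollary \ref{C: Phi} we regard it as a function of chains. Suppose now
that $Z=\bd Y$.

\begin{definition}
A \emph{matched pair} in $Y$ is a pair
$(u,a)\in P_{2n}(Y)\times Q_{2n}(Z)$ such that $u-a\in\bd Q_{2n+1}(Y)$.
\end{definition}

In a matched pair, $\bd u=\bd a$ lies in $P_{2n-1}(Z)$. The definition can be
read starting from either chain.
\begin{enumerate}
\item[(M1)] A chain $a\in Q_{2n}(Z)$ belongs to a matched pair if and only if
it represents a class in $\ker(V\to I^{\bar q/\bar p}H_{2n}(Y))$.
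\item[(M2)] A chain $u\in P_{2n}(Y)$ with boundary in $Z$ belongs to a matched
pair if and only if it is zero in $I^{\bar q}H_{2n}(Y,Z)$. By (F3), this
happens if and only if $\la y,u\ra_Y=0$ for all $y\in H(Y)$.
\end{enumerate}

\begin{lemma}\label{L: collar}
\leavevmode
\begin{enumerate}
\item[(a)] If $z\in Q_{2n}(Z)$ is a cycle and $u'\in P_{2n}(Y)$ has boundary
in $Z$, then $\la z,u'\ra_Y=\la z,\bd u'\ra_Z$.
\item[(b)] If $(u,a)$ and $(u',a')$ are matched pairs, with $a$ and $a'$ in
general position in $Z$, then $\Phi(a,a')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a collar $[-1,0]\times Z$ with $Z=\{0\}\times Z$, and let $r_s:Y\to Y$
collapse $[-s,0]\times Z$ onto $\{-s\}\times Z$. Call a chain
$u\in P_{2n}(Y)$ with boundary in $Z$ \emph{straight} if it agrees near $Z$
with $[-1,0]\times\bd u$. By (F1), any such chain $u$ differs by a boundary in
$P_*(Y)$ from the straight chain $r_1u+[-1,0]\times\bd u$.

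Suppose $u$ and $u'$ are straight and in general position. Suppose also that
$a\in Q_{2n}(Z)$ satisfies $\bd a=\bd u$ and is in general position with
$\bd u'$ in $Z$. Then $\bd u$ and $\bd u'$ are disjoint, so $u$ and $u'$ are
disjoint near $Z$. For small $s>0$, the cycle $u-a$ is homologous to the
interior cycle $r_s(u-a)$, which consists of $u$ with its end
$[-s,0]\times\bd u$ removed, and of $-(\{-s\}\times a)$. The first part meets
$u'$ exactly where $u$ does. The second contributes $-a\cdot\bd u'$, by the
sign rule \eqref{E: sign}. Therefore
\begin{equation}\label{E: collar}
\la u-a,u'\ra_Y=u\cdot u'-a\cdot\bd u'.
\end{equation}

For (a), straighten $u'$, move $z$ within $Z$ into general position with
$\bd u'$, and take $u=0$ and $a=z$ in \eqref{E: collar}.

For (b), straighten $u$ and $u'$. They are then disjoint near $Z$, so (F2)
puts them in general position by an isotopy that is stationary near $Z$. These
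steps change $u$ and $u'$ only by boundaries, so the pairs remain matched.
Since $u-a$ bounds, \eqref{E: collar} gives $u\cdot u'=a\cdot\bd a'$.
Interchanging the pairs gives $u'\cdot u=a'\cdot\bd a$. But
$u\cdot u'=u'\cdot u$, and so $\Phi(a,a')=0$.
\end{proof}

\begin{corollary}\label{C: Phi}
For any s-closed oriented $Z$ of dimension $4n-1$, formula \eqref{E: Phi}
defines a skew-symmetric bilinear form on $V$. It vanishes on $B$, and on
$\ker(V\to I^{\bar q/\bar p}H_{2n}(Y))$ whenever $Z=\pm\bd Y$.
\end{corollary}

\begin{proof}
Let $a_0,a_0'$ and $a_1,a_1'$ be two choices of representatives, each in
general position, for the same two classes. By (F1), the chains
$\{1\}\times a_1-\{0\}\times a_0$ and $\{1\}\times a_1'-\{0\}\times a_0'$
represent zero in $I^{\bar q/\bar p}H_{2n}([0,1]\times Z)$. The two ends of
this cylinder have opposite orientations, so (M1) and Lemma
\ref{L: collar}(b) give $\Phi(a_1,a_1')-\Phi(a_0,a_0')=0$. Thus $\Phi$ is well
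defined. Bilinearity, skew-symmetry and vanishing on $B$ can be read off from
\eqref{E: Phi}. The last assertion is (M1) together with Lemma
\ref{L: collar}(b).
\end{proof}

\section{Non-additivity of perverse signatures}\label{S: proof}

\subsection{The s-closed case}

Let $X=Y_1\cup_ZY_2$ and $V,A,B,C$ be as in Theorem \ref{T: main}. By
Corollary \ref{C: Phi}, the Maslov index is defined.

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $U$ be the image of $H(Y_1)\oplus H(Y_2)$ in $H(X)$. Cycles in the
interiors of the two halves are disjoint, so this map preserves forms when the
sum is made orthogonal. By \eqref{E: onto}, \eqref{E: perverse} and Lemma
\ref{L: perp},
$$\sigma_{\bar p\to\bar q}(X)=\sigma_{\bar p\onto\bar q}(Y_1)
+\sigma_{\bar p\onto\bar q}(Y_2)+\sigma(U^\perp).$$
In view of \eqref{E: maslov}, it remains to prove $\sigma(U^\perp)=\sigma(D)$.

Let $T$ be the vector space of quadruples $\tau=(u_1,a,u_2,c)$ such that
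$(u_1,a)$ is a matched pair in $Y_1$, $(u_2,c)$ is a matched pair in $Y_2$,
and $\bd u_1+\bd u_2=0$. Then $u_1+u_2$ and $z=a+c$ are cycles, homologous in
$Q_*(X)$. Define linear maps by
$$f(\tau)=[u_1+u_2]\in H(X),\qquad g(\tau)=([a],-[z],[c])\in D.$$
Here $[a]\in A$ and $[c]\in C$ by (M1), and $[z]\in B$ because $z$ is a cycle.

\medskip\noindent\emph{The image of $f$ is $U^\perp$.}
Every $x\in H(X)$ is represented by a cycle $u_1+u_2$ with
$u_i\in P_{2n}(Y_i)$. Indeed, slice any representative along a generic level
of the bicollar, which lowers the dimension in each stratum by at least one,
and slide that level onto $Z$. A cycle $y\in Q_{2n}(Y_i)$ can be pushed into
the interior of $Y_i$, where it misses the other half. So
\begin{equation}\label{E: local}
\la y,x\ra_X=\la y,u_i\ra_{Y_i}.
\end{equation}
By (M2), $x\in U^\perp$ if and only if both $u_1$ and $u_2$ belong to matched
pairs.

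\medskip\noindent\emph{The image of $g$ is $D$.}
Given $(\alpha,\beta,\gamma)\in D$, use (M1) to choose matched pairs $(u_1,a)$
and $(u_2,c)$ with $[a]=\alpha$ and $[c]=\gamma$. Since $\alpha+\gamma\in B$,
we have $\bd a+\bd c=\bd w$ for some $w\in P_{2n}(Z)$. Then
$(u_1-w,a-w,u_2,c)$ lies in $T$ and maps to $(\alpha,\beta,\gamma)$.

\medskip\noindent\emph{The two forms agree on $T$.}
Let $\tau,\tau'\in T$. We use, in order, the homology from $u_1'+u_2'$ to
$z'$, equation \eqref{E: local}, Lemma \ref{L: collar}(a), and equation
\eqref{E: Phi} with $\bd z'=0$:
$$\la f(\tau'),f(\tau)\ra_X=\la z',f(\tau)\ra_X=\la z',u_1\ra_{Y_1}
=\la z',\bd a\ra_Z=\Phi([z'],[a]).$$
The last term equals $\Phi([a],-[z'])=\Psi(g(\tau),g(\tau'))$.

\medskip
Thus $T$ carries a symmetric form for which $f:T\to U^\perp$ and $g:T\to D$
are both form-preserving surjections. By \eqref{E: onto},
$\sigma(U^\perp)=\sigma(T)=\sigma(D)$.
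\end{proof}

\subsection{$\bd$-stratified pseudomanifolds}

Now let $X$ have boundary $N$, in the setting of \cite[Section 4.2]{FH}. That
is, $X=Y_1\cup_ZY_2$, where $Y_1$, $Y_2$ and the bicollared hypersurface $Z$
are $\bd$-stratified pseudomanifolds, $\bd Z=Z\cap N$, and
$\bd Y_i=Z\cup N_i$ with $N_i=N\cap Y_i$. The pairs
$(N_i,\bd Z)\subset(Y_i,Z)$ and $(Z,\bd Z)\subset(Y_i,N_i)$ are collared, and
$Z$ is oriented as part of $\bd Y_1$.

Following \cite{FH}, split each stratum into its parts inside and outside $N$,
and mark the restratified spaces with hats. Then $\hat X$ is s-closed and
$\bd\hat Y_1=\hat Z=-\bd\hat Y_2$. Extend $\bar p$ to a perversity $\hat p$
that is negative on the strata in $N$, and put $\hat q=\bar t-\hat p$, so that
$\hat p\leq\hat q$. Form $\hat V,\hat A,\hat B,\hat C$ from these data.

\begin{corollary}[Friedman--Hunsicker]
In this setting,
$$\sigma_{\bar p\onto\bar q}(X)=\sigma_{\bar p\onto\bar q}(Y_1)
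+\sigma_{\bar p\onto\bar q}(Y_2)+\sigma(\hat V;\hat A,\hat B,\hat C).$$
\end{corollary}

\begin{proof}
Let $M$ be $X$, $Y_1$ or $Y_2$. Lowering perversity values that are already
negative does not change intersection homology \cite[Lemma 2.4]{Fgen}, and for
sufficiently negative values no allowable chain meets $N$. With the collar of
$N$, this shows that inclusions induce isomorphisms
$$I^{\hat p}H_{2n}(\hat M)\xleftarrow{\ \cong\ }I^{\bar p}H_{2n}(M-N)
\xrightarrow{\ \cong\ }I^{\bar p}H_{2n}(M).$$
They preserve intersection numbers, so $M$ and $\hat M$ have the same perverse
signature by \eqref{E: perverse}. Apply Theorem \ref{T: main} to $\hat X$.
\end{proof}

\section{Relation to earlier proofs}\label{S: relation}

The underlying geometric idea is Wall's \cite{Wa}: the defect is carried by
the classes that can be moved into the hypersurface. Friedman and Hunsicker
brought this idea to intersection homology and identified $V$, $\Phi$, $A$,
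$B$ and $C$. The correction by $w$ and the last computation in our proof of
Theorem \ref{T: main} both have counterparts in theirs. The simplification
comes from three changes.

First, \cite[Section 4.1]{FH} chooses a splitting with orthogonal complement
$K$, finds an isotropic subspace $S\subset K$, identifies $S^\perp$, and
decomposes $K$ as $L\oplus S\oplus M$. Here Lemma \ref{L: perp} is applied once
to the singular form $H(X)$. That lemma is elementary linear algebra, for
which we claim no novelty.

Second, \cite{FH} constructs a map $S^\perp\to W$ and must show that it takes
values in $W$, is independent of choices, is onto, and has kernel $S$. The
space $T$ retains the choices as part of its data, so only surjectivity is at
issue, and this comes from (M1) and (M2). The description of the Maslov index
by triples with sum zero is standard; see Ranicki \cite{Ra} and Thomas
\cite{Th}. Thomas also compares versions of the index by means of
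form-preserving surjections.

Third, \cite{FH} makes separate calculations with the chain-level intersection
product to show that $\Phi$ is well defined and that it vanishes on $A$ and
$C$. Here both facts, and the comparison of the two forms on $T$, come from
\eqref{E: collar}. Its use in Lemma \ref{L: collar}(b) is modeled on the
classical computation of a linking form from the intersection form of a
bounding manifold.

\appendix
\section{Orientations and intersection numbers}

As in \cite{FH}, boundaries are oriented with the outward normal first, so the
collar $[-1,0]\times Z$ has the product orientation. A transverse point of
$\xi\cdot\eta$ is positive if a frame of $\xi$ followed by a frame of $\eta$ is
positively oriented. Let $a$ and $w$ be chains of complementary dimensions in
general position in $Z$, and let $0<s<1$. Moving the collar direction past a
frame of $a$ gives the product rule
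\begin{equation}\label{E: sign}
(\{-s\}\times a)\cdot([-1,0]\times w)=(-1)^{\dim a}\,a\cdot w,
\end{equation}
where the right side is computed in $Z$. We use it only with $\dim a=2n$, when
the sign is $+1$.

\end{document}
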